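\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Symmetric products and $n$-fold hyperspaces]{A fixed point theorem for
symmetric products and $n$-fold hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that the $n$th symmetric product and the $n$-fold hyperspace of a
chainable continuum have the fixed point property for every $n$. This settles
the cases $n\ge 4$ left open by Illanes~\cite{Ill09} for symmetric products,
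and extends the theorem of Segal~\cite{Seg62} from the hyperspace of
subcontinua to all $n$-fold hyperspaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a continuum, that is, a nonempty compact connected metric space,
and give the set $2^X$ of its nonempty closed subsets the Hausdorff metric.
For $n\ge1$ the \emph{$n$th symmetric product} and the \emph{$n$-fold
hyperspace} of $X$ are the continua
\begin{align*}
F_n(X)&=\{B\in 2^X\colon B\text{ has at most $n$ points}\}\,,\\
C_n(X)&=\{B\in 2^X\colon B\text{ has at most $n$ components}\}\,.
\end{align*}
The continuum $X$ is \emph{chainable}, or arc-like, if it is an inverse limit
of copies of $[0,1]$ with surjective bonding maps; see \cite{Nad92} for the
equivalent definition by chains. It is \emph{circle-like} if the same holds
with circles in place of intervals. A space has the \emph{fixed point
property} if each of its continuous self-maps has a fixed point. Our main
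application is the next statement.

\begin{corollary}\label{cor:intro}
If $X$ is a chainable continuum, then $F_n(X)$ and $C_n(X)$ have the fixed
point property for every $n\ge 1$. So does every space built from chainable
continua by finitely many Cartesian products and applications of the
operations $F_n$ and $C_n$, with $n$ allowed to vary.
\end{corollary}

Hamilton~\cite{Ham51} proved that chainable continua have the fixed point
property, and Dyer~\cite{Dye56} proved it for their products. Borsuk and
Ulam~\cite{BU31} asked whether the property always passes from $X$ to
$F_n(X)$, and Ol\k{e}dzki~\cite{Ole88} showed that it does not. For chainable
$X$ the closest earlier result is that of Illanes~\cite{Ill09}, who went beyond
the known case $n=2$ by proving that $F_3(X)$ has the fixed point property.
The space $F_n([0,1])$ is a cell only for $n\le3$ \cite{BU31}, so the usual
degree argument for maps onto cells is not available for larger $n$. The
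hyperspace $C_1(X)$ was treated by Segal~\cite{Seg62} for chainable $X$, and by
Krasinkiewicz~\cite{Kra74} and Rogers~\cite{Rog74} for circle-like $X$. We know
of no earlier result that covers all chainable continua for $F_n$ with $n\ge4$,
or for $C_n$ with $n\ge2$. Fixed point questions about hyperspaces are
collected in \cite{Ill07,IN99,Nad05}, and non-metric chainable continua are
considered in \cite{Lon11,SW92}.

We replace the degree by a system of weights on the fibers of a map. Such
weights go back to Darbo~\cite{Dar58}, and Lemma~\ref{lem:coin} below is a
variant of the extensions of the Eilenberg--Montgomery theorem~\cite{EM46} to
weighted maps \cite{CP80,HPS02}. The passage from coincidences to fixed points
is Holszty\'nski's method of universal maps~\cite{Hol67}. The new step is to
construct weights for the induced maps of hyperspaces. We multiply the weights
over the components of a set. This product is continuous when components merge
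because, over the field with two elements, every element of the algebra of a
semilattice is idempotent.

\section{The fixed point theorem}

A \emph{compactum} is a nonempty compact metric space, and all maps are
continuous. The \emph{fibers} of a map are its point inverses, and an
\emph{$\varepsilon$-map} is a map whose fibers have diameter at most
$\varepsilon$. A \emph{Peano continuum} is a locally connected continuum.

Let $k$ be a field. Cohomology is \v{C}ech cohomology with coefficients in $k$,
so that $H^0(Z)$ is the space of locally constant functions from $Z$ to $k$. A
compactum is \emph{acyclic} if it has the cohomology of a point. We call it
\emph{cell-like} if it is the inverse limit of a sequence of contractible
compacta. Cell-like compacta are acyclic, and in particular connected, by the
continuity of \v{C}ech cohomology.

\begin{definition}\label{def:weight}
Let $f\colon X\to Y$ be a map of compacta. A \emph{$k$-weight} for $f$ is a
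family of linear functionals $w_y\colon H^0(f^{-1}(y))\to k$, one for each
$y\in Y$, with the following properties:
\begin{enumerate}
\item[(a)] $w_y(1)=1$ for all $y\in Y$.
\item[(b)] If $V\subseteq X$ is open and $\varphi\colon V\to k$ is locally
constant, then $y\mapsto w_y(\varphi)$ is locally constant on the open set
$\{y\colon f^{-1}(y)\subseteq V\}$.
\end{enumerate}
The map $f$ is \emph{$k$-weighted} if it has a $k$-weight.
\end{definition}

In (b) and below, $w_y$ is applied to the restriction of $\varphi$ to
$f^{-1}(y)$. If a set $U$ meets $f^{-1}(y)$ in a relatively clopen set, then
$w_y(U)$ denotes the value of $w_y$ on the indicator function of $U$. A
weighted map is surjective by (a).

Let $\cW(k)$ be the class of compacta that admit, for every $\varepsilon>0$, a
$k$-weighted $\varepsilon$-map onto a Peano continuum. Let $\cA(k)$ be the
class of compacta that admit, for every $\varepsilon>0$, a $k$-weighted
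$\varepsilon$-map onto a compact absolute retract such that all components of
all fibers are cell-like. Compact absolute retracts are Peano continua, so
$\cA(k)\subseteq\cW(k)$.

\begin{theorem}\label{thm:main}
Suppose that $k=\F_2$ and $n\ge1$, or that $k$ is any field and
$n\in\{1,2\}$.
\begin{enumerate}
\item If $X\in\cW(k)$, then $C_n(X)\in\cA(k)$.
\item If $X,X'\in\cA(k)$, then $F_n(X)\in \cA(k)$ and $X\times X'\in\cA(k)$.
\item If $X\in\cA(k)$, then every correspondence from $X$ to itself with a
closed graph and nonempty acyclic values has a fixed point. In particular, $X$
has the fixed point property.
\end{enumerate}
\end{theorem}

Chainable continua turn out to lie in $\cA(k)$ for every $k$. The class
$\cW(k)$ also contains continua that are not acyclic, and this gives a second
application.

\begin{corollary}\label{cor:man}
Let $X$ be the inverse limit of a sequence of closed connected manifolds of
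the same positive dimension.
\begin{enumerate}
\item If the bonding maps have nonzero degree modulo $2$, then $C_n(X)$ has
the fixed point property for every $n$.
\item If the manifolds are orientable and the bonding maps have nonzero
degree, then $C_1(X)$ and $C_2(X)$ have the fixed point property.
\end{enumerate}
Moreover, $C_2(X)$ has the fixed point property for every circle-like
continuum $X$.
\end{corollary}

Part (1) applies to the pseudo-circle and to the $p$-adic solenoids with $p$
odd. We do not decide the case of $C_n(X)$ with $n\ge3$ for the remaining
circle-like continua, such as the dyadic solenoid.

\section{Proof of Theorem~\ref{thm:main}}

Two consequences of compactness will be used repeatedly. First, a locally
constant function on a closed subset of a compactum has a locally constant
extension to a neighborhood, and any two such extensions agree on a smaller
neighborhood. Second, if $f\colon X\to Y$ is a map of compacta and
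$A\subseteq Y$ is closed, then every neighborhood of $f^{-1}(A)$ contains the
preimage of a neighborhood of $A$.

Fix a map $f\colon X\to Y$ of compacta with a $k$-weight $w$. It follows from
these remarks that if $A\subseteq Y$ is closed and $U$ is clopen in
$f^{-1}(A)$, then $y\mapsto w_y(U)$ is locally constant on $A$. Recall also
that the components of a compactum, with the quotient topology, form a
zero-dimensional compactum.

\begin{lemma}\label{lem:onto}
Let $K\subseteq Y$ be a continuum, let $y\in K$, and let $U$ be a clopen subset
of $f^{-1}(K)$ with $w_y(U)\ne0$. Then $U$ contains a continuum $L$ with
$f(L)=K$.
\end{lemma}

\begin{proof}
If a clopen set of nonzero $w_y$-weight is partitioned into finitely many
clopen sets, then one of them has nonzero weight. Taking finer and finer
partitions of the space of components of $f^{-1}(K)$, we obtain clopen sets
$U\supseteq U_1\supseteq U_2\supseteq\cdots$ with $w_y(U_l)\neq0$ whose
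intersection is a single component $L$. Let $y'\in K$. Since $K$ is connected,
$w_{y'}(U_l)=w_y(U_l)\ne0$, so $U_l$ meets $f^{-1}(y')$ for every $l$. By
compactness $L$ meets $f^{-1}(y')$ too.
\end{proof}

Let $\HH$ stand for either $C_n$ or $F_n$. When $\HH=F_n$ we assume that the
components of the fibers of $f$ are cell-like. When $\HH=C_n$ we make no such
assumption. We study the induced map
\[
\HH(f)\colon\HH(X)\to\HH(Y)\,,\qquad \HH(f)(B)=f(B)\,.
\]
For $A\in\HH(Y)$ denote its fiber over $A$ by $\Phi_A$. Let $Z_A$ be the space
of components of $f^{-1}(A)$ and let $\pi\colon f^{-1}(A)\to Z_A$ be the
quotient map. Each $B\in\Phi_A$ has at most $n$ components, so there is a map
\[
\rho\colon\Phi_A\to F_n(Z_A)\,,\qquad \rho(B)=\pi(B)\,.
\]

\begin{lemma}\label{lem:fiber}
The nonempty fibers of $\rho$ are cell-like, and they are the components of
$\Phi_A$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, because $F_n(Z_A)$ is totally
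disconnected. Let $\G=\rho^{-1}(S)$ be nonempty. Let $L_1,\dots,L_s$ be the
components of $f^{-1}(A)$ that correspond to the points of $S$, and let $T$ be
their union.

Suppose that $\HH=F_n$. Then $A$ is finite, so each $L_i$ is a component of a
fiber of $f$ and is cell-like. Because $f$ is constant on each $L_i$, the set
$\G$ equals
\[
E(L_1,\dots,L_s)=\{B\in F_n(L_1\sqcup\dots\sqcup L_s)\colon
B\text{ meets every }L_i\}\,.
\]
The construction $E$ commutes with inverse limits of compacta. It takes
contractible compacta to a contractible compactum, as one sees by applying the
contractions to every point of $B$. Hence $\G$ is cell-like.

Suppose that $\HH=C_n$, and embed $X$ in the Hilbert cube $Q$. For
$B,B'\in2^Q$ write $B\preceq B'$ if $B\subseteq B'$ and every component of $B'$
meets $B$. This relation is transitive. It is also closed. Indeed, let
$B_m\preceq B'_m$ converge to $B$ and $B'$, and let $x\in B'$ be the limit of
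points $x_m\in B'_m$. A subsequence of the components of $B'_m$ through $x_m$
converges to a subcontinuum of $B'$ that contains $x$ and meets $B$.

Choose compacta $T_1\supseteq T_2\supseteq\cdots$ in $Q$ with intersection $T$
such that $T_l$ is a disjoint union of Peano continua $T_{l,i}\supseteq L_i$,
$i=1,\dots,s$. Finite unions of small closed convex sets will do. The sets
\[
\G_l=\{B'\in2^{T_l}\colon B\preceq B'\text{ for some }B\in\G\}
\]
form a decreasing sequence of compacta containing $\G$. If $B'$ lies in all of
them, then $B'\subseteq T$ and $B\preceq B'$ for some $B\in\G$. Thus $B'$ has at
most $n$ components, it meets every $L_i$, and
$A=f(B)\subseteq f(B')\subseteq A$. Therefore $\bigcap_l\G_l=\G$.

It remains to contract $\G_l$. Every Peano continuum has a compatible geodesic
metric \cite{Bin49}; fix one on each $T_{l,i}$. For $B'\in\G_l$ and $t\ge0$ let
$B'_t$ be the union over $i$ of the closed $t$-neighborhoods in $T_{l,i}$ of
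the nonempty sets $B'\cap T_{l,i}$. Since the metrics are geodesic, $B'_t$ is
continuous in $(B',t)$ and $B'\preceq B'_t$. So $B'_t\in\G_l$. We have
$B'_0=B'$, and $B'_t=T_l$ once $t$ exceeds the diameters of all the $T_{l,i}$.
\end{proof}

We next describe the locally constant functions on $\Phi_A$ by finite data.
Let $\V=(V_j)_{j\in R}$ be a finite family of pairwise disjoint open subsets of
$X$. For a closed set $B$ covered by $\V$, and for a point $y$ whose fiber is
covered by $\V$, put
\[
\V(B)=\{j\in R\colon B\cap V_j\ne\emptyset\}\,,\qquad
w_y(\V)=(w_y(V_j))_{j\in R}\in k^R\,.
\]
These are locally constant functions of $B$ and of $y$, defined on open sets.
A \emph{presentation} of $\varphi\in H^0(\Phi_A)$ is a pair $(\V,\psi)$, where
$\V$ covers $f^{-1}(A)$ and $\psi$ is a $k$-valued function on the subsets of
$R$, such that $\varphi(B)=\psi(\V(B))$ for all $B\in\Phi_A$.

\begin{lemma}\label{lem:pres}
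Every $\varphi\in H^0(\Phi_A)$ has a presentation.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fiber}, $\varphi$ is constant on the fibers of $\rho$. So its
finitely many level sets have pairwise disjoint compact images in $F_n(Z_A)$.
Let $\delta>0$ be less than the distance between any two of these images.
Partition $Z_A$ into finitely many clopen sets of diameter less than $\delta$,
and enlarge their preimages under $\pi$ to pairwise disjoint open subsets
$V_j$ of $X$. If $B,B'\in\Phi_A$ and $\V(B)=\V(B')$, then $\rho(B)$ and
$\rho(B')$ are within Hausdorff distance $\delta$. Hence
$\varphi(B)=\varphi(B')$.
\end{proof}

The hypothesis on $k$ and $n$ enters only through the following identity.

\begin{lemma}\label{lem:bool}
Let $R$ be a finite set and let $\psi$ be a $k$-valued function on its subsets.
For vectors $a^1,\dots,a^n\in k^R$ the sum
\[
\Lambda_\psi(a^1,\dots,a^n)=\sum_{j_1,\dots,j_n\in R}
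\psi(\{j_1,\dots,j_n\})\,a^1_{j_1}\cdots a^n_{j_n}
\]
depends only on the set $\{a^1,\dots,a^n\}$, and not on the order or the
multiplicities with which its elements are listed.
\end{lemma}

\begin{proof}
Consider the commutative $k$-algebra with generators $t_j$, $j\in R$, and
relations $t_j^2=t_j$. The monomials $t_J=\prod_{j\in J}t_j$, $J\subseteq R$,
form a basis. Regard $\psi$ as the linear functional $t_J\mapsto\psi(J)$. Then
\[
\Lambda_\psi(a^1,\dots,a^n)=\psi(\ell_1\cdots\ell_n)\,,\qquad
\ell_i=\sum_{j\in R}a^i_jt_j\,,
\]
so the order is irrelevant. If $n\le2$, then a list of length $n$ is determined
up to order by its set of entries. If $k=\F_2$, then
$\ell_i^2=\sum_j(a^i_j)^2t_j^2=\ell_i$, so repeated factors can be dropped.
\end{proof}

\begin{lemma}\label{lem:weight}
The map $\HH(f)$ is $k$-weighted.
\end{lemma}

\begin{proof}
Given $A\in\HH(Y)$, choose points $y_1,\dots,y_n\in A$, repetitions allowed, so
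that every component of $A$ contains one of them. For $\varphi\in H^0(\Phi_A)$
with presentation $(\V,\psi)$ define
\begin{equation}\label{eq:W}
W_A(\varphi)=\Lambda_\psi\bigl(w_{y_1}(\V),\dots,w_{y_n}(\V)\bigr)\,.
\end{equation}
The vector $w_y(\V)$ is constant on each component of $A$. So the set of the
arguments in \eqref{eq:W} is
\[
\Sigma(A,\V)=\{w_y(\V)\colon y\in A\}\,.
\]
By Lemma~\ref{lem:bool}, the right side of \eqref{eq:W} is determined by $\psi$
and $\Sigma(A,\V)$. In particular, it does not depend on the choice of the
$y_i$.

We show that it does not depend on the presentation. Suppose that $\V$ is
replaced by a finer family $\V'=(V'_j)_{j\in R'}$ that still covers
$f^{-1}(A)$, with $V'_j\subseteq V_{\sigma(j)}$, and that $\psi$ is replaced by
$J\mapsto\psi(\sigma(J))$. This is again a presentation of $\varphi$, and the
sum in \eqref{eq:W} is unchanged because each $w_{y_i}$ is additive. Any two
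families have a common refinement. So it suffices to compare presentations
$(\V,\psi)$ and $(\V,\psi')$ with the same family.

Consider a tuple $(j_1,\dots,j_n)$ with $w_{y_i}(V_{j_i})\ne0$ for all $i$. Let
$K_i$ be the component of $A$ containing $y_i$. By Lemma~\ref{lem:onto} there
is a continuum $L_i\subseteq V_{j_i}$ with $f(L_i)=K_i$. If $\HH=F_n$, then
$K_i$ is a point, and we take $L_i$ to be a point as well. The set
$B=L_1\cup\dots\cup L_n$ belongs to $\Phi_A$ and satisfies
$\V(B)=\{j_1,\dots,j_n\}$. Therefore
\[
\psi(\{j_1,\dots,j_n\})=\varphi(B)=\psi'(\{j_1,\dots,j_n\})\,.
\]
All other tuples contribute zero to \eqref{eq:W}. Thus $W_A$ is well defined.
It is linear, since any two functions have presentations with a common family.
Taking $\V=(X)$ shows that $\Phi_A$ is nonempty and that $W_A(1)=1$.

It remains to check (b) of Definition~\ref{def:weight}. Let $\varphi$ be
locally constant on a neighborhood of $\Phi_A$ in $\HH(X)$, and let $(\V,\psi)$
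be a presentation of its restriction to $\Phi_A$. The locally constant
functions $\varphi$ and $B\mapsto\psi(\V(B))$ agree on $\Phi_A$, hence on a
neighborhood of $\Phi_A$. So for all $A'\in\HH(Y)$ close enough to $A$, the
family $\V$ covers $f^{-1}(A')$ and $(\V,\psi)$ is a presentation of the
restriction of $\varphi$ to $\Phi_{A'}$. Moreover, $y\mapsto w_y(\V)$ is locally
constant on a neighborhood of the compact set $A$. Hence
$\Sigma(A',\V)=\Sigma(A,\V)$ when $A'$ is close enough to $A$ in the Hausdorff
metric. For such $A'$ we get $W_{A'}(\varphi)=W_A(\varphi)$.
\end{proof}

We can now prove parts (1) and (2) of the theorem. If $f$ is an
$\varepsilon$-map and $f(B)=f(B')$, then each point of either set is within
$\varepsilon$ of the other set. So $\HH(f)$ is an $\varepsilon$-map. It is
weighted by Lemma~\ref{lem:weight}, and the components of its fibers are
cell-like by Lemma~\ref{lem:fiber}. Its range is a compact absolute retract by
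two known results:
\begin{enumerate}
\item[(i)] If $Y$ is a Peano continuum, then $C_n(Y)$ is an absolute retract
(Wojdys{\l}awski~\cite{Woj39}; see also \cite{Mac01}).
\item[(ii)] If $Y$ is a compact absolute retract, then so is $F_n(Y)$
\cite{Fed81,Nhu84}.
\end{enumerate}
This proves the assertions about $C_n(X)$ and $F_n(X)$.

For products, let $f\colon X\to Y$ and $f'\colon X'\to Y'$ have weights $w$ and
$w'$. We have
\[
H^0\bigl(f^{-1}(y)\times f'^{-1}(y')\bigr)
=H^0(f^{-1}(y))\otimes H^0(f'^{-1}(y'))\,,
\]
so the functionals $w_y\otimes w'_{y'}$ are defined on the fibers of
$f\times f'$. A locally constant function near such a fiber agrees, on a
smaller neighborhood, with a finite sum of products
$\varphi(x)\varphi'(x')$ of locally constant functions. Hence these functionals
form a weight. A product of two cell-like compacta is cell-like, a product of
two absolute retracts is an absolute retract, and a product of two
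$\varepsilon$-maps is an $\varepsilon$-map for the maximum metric. This
completes part (2).

Part (3) rests on a coincidence lemma. The facts from sheaf cohomology used in
its proof can be found in \cite{Bre97}.

\begin{lemma}\label{lem:coin}
Let $f\colon X\to Y$ be a $k$-weighted map onto a compact absolute retract, and
suppose that the components of its fibers are cell-like. Let $\Gamma$ be a
compactum and let $p\colon\Gamma\to X$ be a surjection with acyclic fibers.
Then for every map $g\colon\Gamma\to Y$ there is $\gamma\in\Gamma$ with
$f(p(\gamma))=g(\gamma)$.
\end{lemma}

\begin{proof}
Suppose not. Then $d(f(p(\gamma)),g(\gamma))>\varepsilon$ for some
$\varepsilon>0$ and all $\gamma$. Since $Y$ is a retract of the Hilbert cube,
there are a closed Euclidean ball $D$ of some dimension $N\ge1$ and maps
$\alpha\colon Y\to D$ and $\beta\colon D\to Y$ with
$d(\beta(\alpha(y)),y)<\varepsilon$ for all $y$. Put
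\begin{align*}
X'&=\{(x,t)\in X\times D\colon f(x)=\beta(t)\}\,,\\
\Gamma'&=\{(\gamma,t)\in\Gamma\times D\colon f(p(\gamma))=\beta(t)\}\,.
\end{align*}
Define $f'\colon X'\to D$ by $f'(x,t)=t$, define $p'\colon\Gamma'\to X'$ by
$p'(\gamma,t)=(p(\gamma),t)$, and let $u=f'\circ p'$. We claim that
\[
u^*\colon H^N(D,\partial D)\to H^N(\Gamma',u^{-1}(\partial D))
\]
is injective.

The fibers of $p'$ are copies of fibers of $p$, so $p'^*$ is an isomorphism on
the relative groups by the Vietoris--Begle theorem. The fiber of $f'$ over $t$
is a copy of $f^{-1}(\beta(t))$. A locally constant function near this fiber
agrees, on a smaller neighborhood, with a locally constant function of $x$
alone. Hence the functionals $w_{\beta(t)}$ form a weight for $f'$.

Each fiber of $f'$ maps with acyclic point inverses onto its zero-dimensional
space of components. By the Vietoris--Begle theorem it has no cohomology in
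positive degrees. Thus $R^if'_*k=0$ for $i>0$, and the Leray spectral sequence
gives
\[
H^N(X',f'^{-1}(\partial D))\cong H^N(D,\partial D;f'_*k)\,.
\]
Under this isomorphism $f'^*$ is induced by the canonical map of sheaves
$k\to f'_*k$. By Definition~\ref{def:weight}, the rule
$\varphi\mapsto(t\mapsto w_{\beta(t)}(\varphi))$ is a map of sheaves
$f'_*k\to k$ that is left inverse to the canonical map. So $f'^*$ is injective,
and the claim follows.

Now define $v\colon\Gamma'\to D$ by $v(\gamma,t)=\alpha(g(\gamma))$. If
$u(\gamma,t)=v(\gamma,t)$, then $f(p(\gamma))=\beta(\alpha(g(\gamma)))$ is
within $\varepsilon$ of $g(\gamma)$, which is false. So $u$ and $v$ never
agree. Push $u$ away from $v$ along the ray from $v$ through $u$ until it
reaches $\partial D$. This is a homotopy, stationary on $u^{-1}(\partial D)$,
from $u$ to a map into $\partial D$. Hence $u^*=0$, which contradicts the claim
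because $H^N(D,\partial D)\cong k$.
\end{proof}

Let $X\in\cA(k)$ and let $\Gamma\subseteq X\times X$ be the graph of a
correspondence as in part (3). Let $p$ and $q$ be the first and second
coordinate projections of $\Gamma$. Given $\varepsilon>0$, take an
$\varepsilon$-map $f$ as in the definition of $\cA(k)$ and apply
Lemma~\ref{lem:coin} with $g=f\circ q$. We obtain $(x,x')\in\Gamma$ with
$f(x)=f(x')$, and so with $d(x,x')\le\varepsilon$. Since $\Gamma$ is compact and
$\varepsilon$ is arbitrary, $\Gamma$ meets the diagonal. Theorem~\ref{thm:main}
is proved.

\section{Proof of Corollaries~\ref{cor:intro} and~\ref{cor:man}}

In both corollaries the weights come from the local degree of a map to a
manifold.

\begin{lemma}\label{lem:deg}
Let $M$ be a compact connected manifold of dimension $m\ge1$, possibly with
boundary, and assume that $M$ is orientable unless $k=\F_2$. Let $f\colon X\to
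M$ be a map of compacta such that
\[
f^*\colon H^m(M,\partial M)\to H^m(X,f^{-1}(\partial M))
\]
is nonzero. Then $f$ is $k$-weighted.
\end{lemma}

\begin{proof}
For an open set $O\subseteq M$ write $O^\circ=O\setminus\partial M$. The two
groups in the statement are the compactly supported cohomology groups
$H^m_c(M^\circ)\cong k$ and $H_c^m(f^{-1}(M^\circ))$. Let $o$ generate the first,
and choose a linear functional $\lambda$ on the second with
$\lambda(f^*o)=1$.

If $O$ is nonempty, open and connected, then so is $O^\circ$. Thus extension by
zero $H_c^m(O^\circ)\to H_c^m(M^\circ)$ is an isomorphism. Let $o_O$ be the class
that it sends to $o$. For a locally constant function $\varphi$ on $f^{-1}(O)$
put
\[
\tau_O(\varphi)=\lambda\bigl(e(\varphi\cdot f^*o_O)\bigr)\,,
\]
where $e\colon H_c^m(f^{-1}(O^\circ))\to H_c^m(f^{-1}(M^\circ))$ is extension by
zero. Extension by zero commutes with pullback along the proper map $f$ and
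with multiplication by locally constant functions. Hence $\tau_O(1)=1$, and
$\tau_{O'}(\varphi)=\tau_O(\varphi)$ for every nonempty connected open set
$O'\subseteq O$.

Given $y\in M$ and $\varphi\in H^0(f^{-1}(y))$, extend $\varphi$ to a locally
constant function on $f^{-1}(O)$ for some connected open neighborhood $O$ of
$y$, and let $w_y(\varphi)=\tau_O(\varphi)$. Two extensions agree over a smaller
neighborhood, so $w_y$ is well defined. The two properties of $\tau$ give (a)
and (b) of Definition~\ref{def:weight}.
\end{proof}

Every map $f$ from a continuum $X$ onto $[0,1]$ satisfies the hypothesis of
Lemma~\ref{lem:deg}, for every $k$. Indeed, the generator of
$H^1([0,1],\{0,1\})$ pulls back to the coboundary of the function on
$f^{-1}(\{0,1\})$ that is $0$ on $f^{-1}(0)$ and $1$ on $f^{-1}(1)$. This
coboundary is nonzero, because that function has no locally constant extension
to the connected space $X$.

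Now let $X$ be chainable, and write it as an inverse limit of copies of $[0,1]$
with surjective bonding maps. The projections $f_j\colon X\to[0,1]$ are
surjective, hence weighted, and they are $\varepsilon_j$-maps with
$\varepsilon_j\to0$. Every subcontinuum of $X$ is the inverse limit of its
images under the $f_j$. These images are intervals or points, so every
subcontinuum of $X$ is cell-like. Thus $X\in\cA(k)$ for every $k$. Taking
$k=\F_2$, Corollary~\ref{cor:intro} follows from Theorem~\ref{thm:main}.

For Corollary~\ref{cor:man}, take $k=\F_2$ in part (1) and $k=\mathbb{Q}$ in
part (2). The bonding maps induce isomorphisms on the top cohomology of the
manifolds. By continuity, the projections from $X$ are nonzero on these groups.
Lemma~\ref{lem:deg} shows that $X\in\cW(k)$, and parts (1) and (3) of
Theorem~\ref{thm:main} apply.

Finally, let $X$ be circle-like. If only finitely many bonding maps have degree
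zero, then we discard an initial segment of the sequence and use part (2). A
surjection of circles of degree zero lifts to the real line, and so is a
composite of two surjections through an arc. Therefore, if infinitely many
bonding maps have degree zero, then $X$ is chainable and
Corollary~\ref{cor:intro} applies. This proves Corollary~\ref{cor:man}.

The same argument covers the $n$-fold hyperspace suspension, obtained from
$C_n(X)$ by collapsing $F_n(X)$ to a point. The case $n=1$ of the next result
is due to Nadler~\cite{Nad79}.

\begin{corollary}
If $X$ is a chainable continuum, then $C_n(X)/F_n(X)$ has the fixed point
property for every $n\ge1$.
\end{corollary}

\begin{proof}
Let $I=[0,1]$ and $\varepsilon>0$. Since $\dim X=1$, the maps $X\to I$ with
totally disconnected fibers are uniformly dense among all maps $X\to I$
\cite{Hur33}. The maps whose fibers have diameter less than $\varepsilon$ form a
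nonempty open set. So, after rescaling the image, there is a surjective
$\varepsilon$-map $f\colon X\to I$ with totally disconnected fibers. If
$B\in C_n(X)$ and $f(B)$ is finite, then the components of $B$ are points.
Therefore $C_n(f)^{-1}(F_n(I))=F_n(X)$, and $C_n(f)$ induces a map
\[
h\colon C_n(X)/F_n(X)\to C_n(I)/F_n(I)\,.
\]
The fiber of $h$ over the base point is the base point, and its other fibers
are those of $C_n(f)$. Their components are cell-like by
Lemma~\ref{lem:fiber}. Their diameters tend uniformly to zero with
$\varepsilon$, because the quotient map is uniformly continuous.

Away from the base point use the $\F_2$-weight of Lemma~\ref{lem:weight}, and
over the base point use evaluation. This is a weight for $h$: a locally
constant function near the base point is constant on a smaller neighborhood,
which contains all nearby fibers. The range of $h$ is a compact absolute
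retract, being obtained from a compact absolute retract by collapsing a closed
subset that is an absolute retract \cite{Bor67}. Thus
$C_n(X)/F_n(X)\in\cA(\F_2)$, and part (3) of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bin49} R.~H. Bing, Partitioning a set, \emph{Bull. Amer. Math. Soc.}
\textbf{55} (1949), 1101--1110.

\bibitem{Bor67} K.~Borsuk, \emph{Theory of Retracts}, Monografie Matematyczne
44, PWN, Warsaw, 1967.

\bibitem{BU31} K.~Borsuk and S.~Ulam, On symmetric products of topological
spaces, \emph{Bull. Amer. Math. Soc.} \textbf{37} (1931), 875--882.

\bibitem{Bre97} G.~E. Bredon, \emph{Sheaf Theory}, 2nd ed., Graduate Texts in
Mathematics 170, Springer, New York, 1997.

\bibitem{CP80} G.~Conti and J.~Pejsachowicz, Fixed point theorems for
multivalued weighted maps, \emph{Ann. Mat. Pura Appl. (4)} \textbf{126} (1980),
319--342.

\bibitem{Dar58} G.~Darbo, Teoria dell'omologia in una categoria di mappe
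plurivalenti ponderate, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{28} (1958),
188--224.

\bibitem{Dye56} E.~Dyer, A fixed point theorem, \emph{Proc. Amer. Math. Soc.}
\textbf{7} (1956), 662--672.

\bibitem{EM46} S.~Eilenberg and D.~Montgomery, Fixed point theorems for
multi-valued transformations, \emph{Amer. J. Math.} \textbf{68} (1946),
214--222.

\bibitem{Fed81} V.~V. Fedorchuk, Covariant functors in the category of
compacta, absolute retracts, and $Q$-manifolds, \emph{Russian Math. Surveys}
\textbf{36} (1981), no.~3, 211--233.

\bibitem{HPS02} F.~von Haeseler, H.-O. Peitgen, and G.~Skordev, Lefschetz fixed
point theorem for acyclic maps with multiplicity, \emph{Topol. Methods
Nonlinear Anal.} \textbf{19} (2002), 339--374.

\bibitem{Ham51} O.~H. Hamilton, A fixed point theorem for pseudo-arcs and
certain other metric continua, \emph{Proc. Amer. Math. Soc.} \textbf{2} (1951),
173--174.

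\bibitem{Hol67} W.~Holszty\'nski, Universal mappings and fixed point theorems,
\emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{15}
(1967), 433--438.

\bibitem{Hur33} W.~Hurewicz, \"Uber Abbildungen von endlichdimensionalen
R\"aumen auf Teilmengen Cartesischer R\"aume, \emph{Sitzungsber. Preuss. Akad.
Wiss.} (1933), 754--768.

\bibitem{Ill07} A.~Illanes, Hyperspaces of continua, in \emph{Open Problems in
Topology II} (E.~Pearl, ed.), Elsevier, Amsterdam, 2007, pp.~279--288.

\bibitem{Ill09} A.~Illanes, Fixed point property on symmetric products of
chainable continua, \emph{Comment. Math. Univ. Carolin.} \textbf{50} (2009),
615--628.

\bibitem{IN99} A.~Illanes and S.~B. Nadler, Jr., \emph{Hyperspaces:
Fundamentals and Recent Advances}, Marcel Dekker, New York, 1999.

\bibitem{Kra74} J.~Krasinkiewicz, On the hyperspaces of snake-like and
circle-like continua, \emph{Fund. Math.} \textbf{83} (1974), 155--164.

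\bibitem{Lon11} I.~Lon\v{c}ar, Fixed point property for the hyperspaces of
non-metric chainable continua, \emph{Albanian J. Math.} \textbf{5} (2011),
11--20.

\bibitem{Mac01} S.~Mac\'ias, On the hyperspaces $\mathcal{C}_n(X)$ of a
continuum $X$, \emph{Topology Appl.} \textbf{109} (2001), 237--256.

\bibitem{Nad79} S.~B. Nadler, Jr., A fixed point theorem for hyperspace
suspensions, \emph{Houston J. Math.} \textbf{5} (1979), 125--132.

\bibitem{Nad92} S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction},
Marcel Dekker, New York, 1992.

\bibitem{Nad05} S.~B. Nadler, Jr., \emph{The Fixed Point Property for
Continua}, Aportaciones Matem\'aticas: Textos 30, Sociedad Matem\'atica
Mexicana, M\'exico, 2005.

\bibitem{Nhu84} Nguyen To Nhu, Investigating the ANR-property of metric spaces,
\emph{Fund. Math.} \textbf{124} (1984), 243--254.

\bibitem{Ole88} J.~Ol\k{e}dzki, On symmetric products, \emph{Fund. Math.}
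\textbf{131} (1988), 185--190.

\bibitem{Rog74} J.~T. Rogers, Jr., Hyperspaces of arc-like and circle-like
continua, in \emph{Topology Conference}, Lecture Notes in Mathematics 375,
Springer, Berlin, 1974, pp.~231--235.

\bibitem{Seg62} J.~Segal, A fixed point theorem for the hyperspace of a
snake-like continuum, \emph{Fund. Math.} \textbf{50} (1962), 237--248.

\bibitem{SW92} J.~Segal and T.~Watanabe, Cosmic approximate limits and fixed
points, \emph{Trans. Amer. Math. Soc.} \textbf{333} (1992), 1--61.

\bibitem{Woj39} M.~Wojdys{\l}awski, R\'etractes absolus et hyperespaces des
continus, \emph{Fund. Math.} \textbf{32} (1939), 184--192.

\end{thebibliography}

\end{document}
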